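\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.02in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title{A short proof of the leading-residue formula\\
for Witten zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an irreducible root system \(\Phi\) with Weyl group \(W\), Cartan matrix
\(C_\Phi\), and degrees \(d_1\leq\cdots\leq d_r=h\), Matuzas showed that the
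normalized Witten zeta function has at \(2/h\) a simple pole with residue
\[
 \frac{2(2\pi)^{r/2}\sqrt{\det C_\Phi}}{h|W|}
 \frac{\prod_{j<r}\Gamma(1-d_j/h)}{\Gamma(1-1/h)^r}.
\]
We give a short proof that uses no parabolic subsystems, no case
distinctions, and no general continuation theorem.  By Landau's positivity
argument, the Macdonald--Mehta identity itself forces the angular integral to
converge beyond the critical exponent.  This margin lets a single pointwise
inequality deliver both the continuation and the residue.  An appendix proves
the Macdonald--Mehta identity by classical function theory, so the whole
argument rests on textbook results.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 11M41; Secondary 17B22, 20F55, 33C67.

\noindent\textbf{Keywords.}
Witten zeta function; Landau's theorem; Macdonald--Mehta integral;
Coxeter element.

\section{Introduction}

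Let \(V_\lambda\) run through the finite-dimensional irreducible
representations of the complex simple Lie algebra with root system \(\Phi\).
The series
\[
 \zeta_\Phi(s)=\sum_\lambda(\dim V_\lambda)^{-s}
\]
is named after Witten, who met it in gauge theory \cite{Witten}.  Its abscissa
of convergence is \(2/h\), where \(h\) is the Coxeter number \cite{LL,HS}.  It
is a Dirichlet series attached to a polynomial, and such series were continued
meromorphically, in increasing generality, by Mahler \cite{Mahler}, Sargos
\cite{Sargos}, and Essouabri \cite{Essouabri}.

Au \cite{Au} evaluated the residue at \(2/h\) in ranks two and three and
conjectured that it is always an algebraic multiple of a product of gamma
values at rational points.  Matuzas \cite{Matuzas} settled the conjecture with
the formula restated in Theorem~\ref{thm:main}.  His is the only earlier proof
known to us.  It expresses the residue as an integral over the spherical Weyl
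chamber, and evaluates that integral by writing the Macdonald--Mehta identity
in polar coordinates.  We take this idea from him.  The identity was
conjectured by Macdonald \cite{Macdonald} and proved by Opdam
\cite{Opdam89,Opdam93}; Etingof \cite{Etingof} gave a proof free of the
classification.

Most of the proof in \cite{Matuzas} is devoted to convergence and
continuation.  It bounds the sums over boundary faces by a dyadic
decomposition, and it proves integrability on the sphere by an induction over
parabolic strata.  Both steps rely on the inequality between Coxeter numbers
of parabolic subsystems in \cite{HS}.  The continuation is then imported from
\cite{Essouabri}, and the normalization is checked on a table of root lengths.
The present proof needs none of these steps.  Given the Macdonald--Mehta
identity, which \cite{Matuzas} also quotes, it is complete in
Sections~\ref{sec:rounding}--\ref{sec:metric}.  Appendix~\ref{app:MM} proves
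that identity as well, and can be skipped by a reader willing to cite it.

\paragraph{Main idea of the proof.}
We evaluate the angular integral before asking where it converges.  For
\(s<0\) its integrand is bounded, and its value is a gamma quotient that is
visibly holomorphic for \(\Re s<2/(h-1)\).  By Landau's classical argument, a
Laplace integral with positive integrand converges up to its first real
singularity.  So the angular integral converges strictly beyond \(2/h\).
Next, rounding up to the weight lattice changes the Weyl polynomial \(P\) at
\(t\theta\) by a relative error \(O(1/(tP(\theta)))\).  We use only a small
power \(\delta\) of this bound.  It gains \(t^{-\delta}\) in the radial
variable, which continues the series across the critical line.  It loses
\(P(\theta)^{-\delta}\), which the extra integrability absorbs.

\section{Notation and statement of the theorem}
\label{sec:notation}

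Let \(\Phi\subset\R^r\) be a reduced irreducible crystallographic root system
of rank \(r\), with Weyl group \(W\), degrees \(2=d_1\leq\cdots\leq d_r\), and
Cartan matrix \(C_\Phi\).  Write \(\Psi=\Phi^\vee\), fix positive coroots
\(\Psi^+\), and put \(N=|\Psi^+|\).  Let \(\beta_1,\ldots,\beta_r\) be the
simple coroots, \(G\) their Gram matrix, and \(\omega_1,\ldots,\omega_r\) the
dual basis of fundamental weights.  The weight lattice has covolume
\(D=(\det G)^{-1/2}\).  We denote by
\(\mathcal C=\{\sum_jx_j\omega_j:x_j>0\}\) the open chamber, by \(\mathcal S\)
its intersection with the unit sphere, and by \(\sigma\) surface measure
(counting measure if \(r=1\)).

We use three textbook facts.
\begin{enumerate}
\item[(R1)] One has \(|W|=\prod_jd_j\), \(N=\sum_j(d_j-1)=rh/2\), \(d_r=h\),
and \(d_j\leq h-1\) for \(j<r\) \cite[Ch.~V, \S\S5--6]{Bourbaki}.  (The last
inequality follows from \(d_j+d_{r+1-j}=h+2\), since an irreducible \(W\) has
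only one quadratic invariant up to scale.)
\item[(R2)] For \(n\geq1\), the number of positive coroots of height \(n\) is
\(\#\{j:d_j>n\}\) \cite[\S3.20]{Humphreys}.
\item[(R3)] A Coxeter element has \(r\) orbits on \(\Psi\), each of size
\(h\), and they can be numbered so that the \(j\)th contains a
\(W\)-conjugate of \(\beta_j\)
\cite[Ch.~VI, \S1.11, Proposition~33]{Bourbaki}.
\end{enumerate}

Put
\[
 P(v)=\prod_{\beta\in\Psi^+}(v,\beta),\qquad
 \Lambda=\Bigl\{\sum_jm_j\omega_j:m_j\in\{1,2,\ldots\}\Bigr\},\qquad
 s_0=\frac rN=\frac2h.
\]
With \(\rho=\sum_j\omega_j\) and \(K_\Phi=P(\rho)\), Weyl's formula reads
\(\dim V_\lambda=P(\lambda+\rho)/K_\Phi\).  The normalized zeta function of
\cite{Au} is therefore
\begin{equation}\label{eq:xi}
 \xi_\Phi(s)=K_\Phi^{-s}\zeta_\Phi(s)=\sum_{\mu\in\Lambda}P(\mu)^{-s}.
\end{equation}

\begin{theorem}[Matuzas {\cite[Theorem~2.1]{Matuzas}}]\label{thm:main}
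The series \eqref{eq:xi} converges for \(\Re s>2/h\) and continues
meromorphically to a larger half-plane.  The point \(2/h\) is a simple pole,
with
\begin{equation}\label{eq:main}
 \Res_{s=2/h}\xi_\Phi(s)=
 \frac{2(2\pi)^{r/2}\sqrt{\det C_\Phi}}{h|W|}\,
 \frac{\prod_{j=1}^{r-1}\Gamma(1-d_j/h)}{\Gamma(1-1/h)^r}.
\end{equation}
Moreover,
\begin{equation}\label{eq:ordinary}
 \Res_{s=2/h}\zeta_\Phi(s)
 =\Bigl(\prod_{j=1}^r(d_j-1)!\Bigr)^{2/h}\Res_{s=2/h}\xi_\Phi(s).
\end{equation}
\end{theorem}

\section{Reduction of the lattice sum to an angular integral}
\label{sec:rounding}

Define
\[
 A(s)=\int_{\mathcal S}P(\theta)^{-s}\dd\sigma(\theta).
\]
The hypothesis of the next proposition is verified in
Section~\ref{sec:angular}.

\begin{proposition}\label{prop:rounding}
Suppose that \(A(s_1)<\infty\) for some real \(s_1>s_0\).  Then \eqref{eq:xi}
converges for \(\Re s>s_0\) and continues meromorphically to a larger
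half-plane.  Its only pole there is a simple pole at \(s_0\), with residue
\(A(s_0)/(ND)\).
\end{proposition}

\begin{proof}
Fix \(0<\delta\leq1\) with \(s_0+2\delta\leq s_1\), and let \(U\) be the strip
\(s_0-\delta/N<\Re s<s_0+\delta\).  It lies in \(\Re s>0\).  Since \(P\) is
bounded on \(\mathcal S\), the hypothesis makes \(A\) holomorphic on \(U\).

For \(v=\sum_jx_j\omega_j\in\mathcal C\), put
\(\lceil v\rceil=\sum_j\lceil x_j\rceil\omega_j\) and
\(Q(v)=P(\lceil v\rceil)\).  The map \(v\mapsto\lceil v\rceil\) sends
\(\mathcal C\) onto \(\Lambda\) with fibres of volume \(D\).  Hence
\begin{equation}\label{eq:step}
 D\,\xi_\Phi(s)=\int_{\mathcal C}Q(v)^{-s}\dd v
\end{equation}
whenever either side converges absolutely.

Write \(v=t\theta\) with \(\theta\in\mathcal S\), and suppose \(t\geq1\).  The
vector \(\lceil v\rceil-v\) is bounded and pairs nonnegatively with every
positive coroot.  Expanding the product gives \(0\leq Q(v)-P(v)\leq Bt^{N-1}\)
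for a constant \(B\).  Thus \(q=Q(v)/P(v)\) satisfies
\(0\leq q-1\leq B/(tP(\theta))\).  For \(\Re s\geq0\),
\[
 |q^{-s}-1|\leq\min\{2,\,|s|(q-1)\}\leq2\bigl(|s|(q-1)\bigr)^\delta,
\]
and so
\begin{equation}\label{eq:key}
 \bigl|Q(v)^{-s}-P(v)^{-s}\bigr|\,t^{r-1}
 \leq2(B|s|)^\delta\,t^{\,r-1-N\Re s-\delta}\,P(\theta)^{-\Re s-\delta}.
\end{equation}
For \(s\) in a compact subset of \(U\), the right side is at most a constant
times \(t^{-1-\varepsilon}P(\theta)^{-s_1}\) for some \(\varepsilon>0\).  This
is integrable on \([1,\infty)\times\mathcal S\).  Also, \(Q\) takes finitely
many values on \(\|v\|<1\).  Therefore
\[
 R(s)=\int_{\mathcal C,\ \|v\|<1}Q^{-s}\dd v
     +\int_{\mathcal C,\ \|v\|\geq1}\bigl(Q^{-s}-P^{-s}\bigr)\dd v
\]
is holomorphic on \(U\).

If \(s\in U\) and \(\Re s>s_0\), the integral of \(P^{-s}\) over
\(\{v\in\mathcal C:\|v\|\geq1\}\) converges absolutely and equals
\(A(s)/(Ns-r)\).  So \eqref{eq:step} converges absolutely for these \(s\), and
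hence for all \(\Re s>s_0\), because \(Q\geq1\).  For \(s\in U\) with
\(\Re s>s_0\) we obtain
\[
 D\,\xi_\Phi(s)=\frac{A(s)}{N(s-s_0)}+R(s).
\]
The right side is meromorphic on all of \(U\), and \(A(s_0)>0\).
\end{proof}

\section{Convergence and evaluation of the angular integral}
\label{sec:angular}

\subsection{Landau's argument}

The following is a form of Landau's theorem on Laplace integrals
\cite[Ch.~II, \S5]{Widder}, with its usual proof.

\begin{lemma}\label{lem:landau}
Let \(p\) be a bounded, positive, measurable function on \(\mathcal S\), and
let \(b>0\).  Suppose that \(F\) is holomorphic on \(\Re s<b\) and that
\(\int_{\mathcal S}p^{-s}\dd\sigma=F(s)\) for all real \(s<0\).  Then the
integral is finite and equal to \(F(s)\) for all real \(s<b\).
\end{lemma}

\begin{proof}
Replacing \(p\) by \(p/L\) and \(F(s)\) by \(L^sF(s)\), where \(L=\sup p\), we
may assume that \(f=-\log p\geq0\).  Each \(f^ne^{sf}\) is bounded uniformly
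for \(s\leq-1/2\), so differentiation under the integral gives
\(F^{(n)}(-1)=\int f^ne^{-f}\dd\sigma\).  The Taylor series of \(F\) at \(-1\)
represents \(F\) on \(|s+1|<b+1\).  For \(0\leq s<b\), monotone convergence
now gives
\[
 F(s)=\sum_{n\geq0}\frac{(s+1)^n}{n!}\int_{\mathcal S}f^ne^{-f}\dd\sigma
     =\int_{\mathcal S}e^{sf}\dd\sigma.\qedhere
\]
\end{proof}

\subsection{The gamma quotient}

Put \(\widehat\beta=\sqrt2\,\beta/\|\beta\|\) and
\(\Delta(v)=\prod_{\beta\in\Psi^+}(v,\widehat\beta)\), a positive multiple of
\(P\).  The Macdonald--Mehta identity
(\cite[Theorem~3.1]{Etingof}, or Appendix~\ref{app:MM}) states that
\begin{equation}\label{eq:MM}
 (2\pi)^{-r/2}\int_{\R^r}e^{-\|v\|^2/2}|\Delta(v)|^{2k}\dd v
 =\prod_{j=1}^r\frac{\Gamma(1+kd_j)}{\Gamma(1+k)}
 \qquad(k\geq0).
\end{equation}

\begin{proposition}\label{prop:angular}
For every real \(s<2/(h-1)\), with \(u=1-hs/2\),
\begin{equation}\label{eq:angular}
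 \int_{\mathcal S}\Delta(\theta)^{-s}\dd\sigma(\theta)
 =\frac{r(2\pi)^{r/2}}{|W|}\cdot
  \frac{\Gamma(1+u)}{2^{ru/2}\,\Gamma(1+ru/2)}\cdot
  \frac{\prod_{j<r}\Gamma(1-d_js/2)}{\Gamma(1-s/2)^r}.
\end{equation}
In particular, \(A(s)<\infty\) for all such \(s\).
\end{proposition}

\begin{proof}
Let \(s<0\) and take \(k=-s/2\) in \eqref{eq:MM}.  The \(|W|\) chambers
contribute equally.  Since \(r-Ns=ru\), the radial integral is
\[
 \int_0^\infty e^{-t^2/2}t^{ru-1}\dd t
 =\frac{2^{ru/2}\,\Gamma(1+ru/2)}{ru}.
\]
On the right of \eqref{eq:MM}, the top degree gives
\(\Gamma(1+kh)=\Gamma(1+u)/u\).  Dividing proves \eqref{eq:angular} for
\(s<0\).

When \(\Re s<2/(h-1)\), the arguments \(1+u\) and \(1-d_js/2\) for \(j<r\)
have positive real part, because \(h\geq2\) and \(d_j\leq h-1\).  As
\(1/\Gamma\) is entire, the right side of \eqref{eq:angular} is holomorphic on
this half-plane.  Apply Lemma~\ref{lem:landau} with \(p=\Delta\).
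\end{proof}

\section{Root lengths and proof of Theorem~\ref{thm:main}}
\label{sec:metric}

We have \(P=c\Delta\) with \(c=\prod_{\beta\in\Psi^+}(\|\beta\|/\sqrt2)\).
Put \(\ell=\prod_j(\|\beta_j\|/\sqrt2)\).  By (R3),
\[
 c^2=\prod_{\beta\in\Psi}\frac{\|\beta\|}{\sqrt2}=\ell^{\,h},
 \qquad\text{so}\qquad c^{-s_0}=\ell^{-1}.
\]
Dividing the \(j\)th row of \(G\) by \(\|\beta_j\|^2/2\), for each \(j\),
gives \(C_\Phi\) up to transposition.  Hence
\(D^{-1}=\ell\sqrt{\det C_\Phi}\).

Since \(s_0<2/(h-1)\), Proposition~\ref{prop:angular} supplies the hypothesis
of Proposition~\ref{prop:rounding}.  We obtain the convergence, the
continuation, and a simple pole with residue
\[
 \frac{A(s_0)}{ND}
 =\frac{\sqrt{\det C_\Phi}}{N}
  \int_{\mathcal S}\Delta(\theta)^{-s_0}\dd\sigma(\theta).
\]
At \(s=s_0\) we have \(u=0\), so the middle factor in \eqref{eq:angular} is
\(1\).  With \(r/N=2/h\), this proves \eqref{eq:main}.  Finally,
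\((\rho,\beta)\) is the height of \(\beta\), so (R2) gives
\(K_\Phi=\prod_j(d_j-1)!\), and \eqref{eq:ordinary} follows from
\eqref{eq:xi}.\qed

\section{A consequence and two examples}

The step function \(Q\) also gives a quick proof of the counting law.

\begin{corollary}[{\cite[Corollary~7.1]{Matuzas}}]
As \(X\to\infty\),
\[
 \#\{\lambda:\dim V_\lambda\leq X\}\sim
 \frac h2\Bigl(\Res_{s=2/h}\zeta_\Phi(s)\Bigr)X^{2/h}.
\]
\end{corollary}

\begin{proof}
With \(T^N=K_\Phi X\), the count equals
\(D^{-1}T^r\vol\{v\in\mathcal C:T^{-N}Q(Tv)\leq1\}\).  The function
\(T^{-N}Q(Tv)\) is at least \(P(v)\) and tends to \(P(v)\), and the set
\(\{P=1\}\) is null.  By dominated convergence, the volume tends to
\(\vol\{v\in\mathcal C:P(v)\leq1\}=A(s_0)/r<\infty\).  Now use
\(A(s_0)/(rD)=(h/2)\Res_{s=s_0}\xi_\Phi(s)\) and \(T^r=(K_\Phi X)^{2/h}\).
\end{proof}

For \(A_1\), formula \eqref{eq:main} gives \(1\), the residue of the Riemann
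zeta function.  For \(A_2\) it gives
\[
 \frac{2\pi\sqrt3}{9}\,\frac{\Gamma(1/3)}{\Gamma(2/3)^2}
 =\frac{\Gamma(1/3)^3}{2\sqrt3\,\pi},
\]
in agreement with \cite[Table~1]{Au}.

\appendix

\section{A function-theoretic proof of the Macdonald--Mehta identity}
\label{app:MM}

Steps 1 and 4 below are taken from Etingof \cite[Section~4]{Etingof}, who
credits Cherednik for explaining the contour shift.  Etingof also notes that
the method of \cite{Opdam93} determines the integral up to an exponential
factor.  Steps 2 and 3 reach that point by estimating the shifted integral
directly.  This avoids Dunkl operators and the recurrence in \(k\); we have
not seen the shortcut elsewhere.

Write \(M(k)\) and \(g(k)\) for the left and right sides of \eqref{eq:MM}.
The function \(M\) is continuous for \(\Re k\geq0\) and holomorphic for
\(\Re k>0\).  The function \(g\) is holomorphic and zero-free for
\(\Re k>-1/h\).  Besides (R1), we use the factorization of the length
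generating function \cite[\S3.15]{Humphreys},
\begin{equation}\label{eq:poincare}
 \sum_{w\in W}q^{\len(w)}=\prod_{j=1}^r\frac{1-q^{d_j}}{1-q}.
\end{equation}

\paragraph{Step 1: \(M/g\) extends to an entire function.}
Extend the inner product bilinearly to \(\C^r\).  For \(y\in\mathcal C\), put
\[
 Z(k)=(2\pi)^{-r/2}\int_{\R^r}e^{(z,z)/2}
      \prod_{\beta\in\Psi^+}(z,\widehat\beta)^{2k}\dd x,
 \qquad z=y+\ii x,
\]
with principal powers.  Each \((z,\widehat\beta)\) has real part
\((y,\widehat\beta)>0\), and \(|e^{(z,z)/2}|=e^{(\|y\|^2-\|x\|^2)/2}\).  So
\(Z\) is entire.  It does not depend on \(y\): the integrand is holomorphic in
\(z\), so each \(y\)-derivative is \(-\ii\) times an \(x\)-derivative and
integrates to zero.

Take \(0<k<1/h\) and let \(y\to0\).  Then \((z,\widehat\beta)^{2k}\) tends to
\(e^{\pm\pi\ii k}|(x,\widehat\beta)|^{2k}\), the sign being that of
\((x,\beta)\).  On the chamber \(w\mathcal C\), exactly \(\len(w)\) signs are
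negative.  Dominated convergence, \eqref{eq:poincare}, (R1), and the formula
\(\Gamma(1+t)\Gamma(1-t)=\pi t/\sin\pi t\) give
\[
 Z(k)=\frac{M(k)}{|W|}\sum_{w\in W}e^{\pi\ii k(N-2\len(w))}
     =M(k)\prod_{j=1}^r\frac{\sin\pi kd_j}{d_j\sin\pi k}
     =\frac{M(k)}{g(k)g(-k)}.
\]
Hence \(M(k)/g(k)\) on \(\Re k\geq0\) and \(Z(k)g(-k)\) on \(\Re k<1/h\) are
restrictions of one entire function \(E\), with \(E(0)=1\).

\paragraph{Step 2: growth in the two half-planes.}
Let \(L\) be the maximum of \(|\Delta|\) on the unit sphere.  By
\(W\)-invariance it is attained at some \(\theta_0\in\mathcal S\).  Put
\[
 b=\prod_jd_j^{d_j},\qquad a=\frac{(2N)^NL^2}{b},\qquad H(k)=a^{-k}E(k).
\]
Let \(\Re k\geq0\) and \(|k|\geq1\); implied constants depend only on
\(\Phi\).  Stirling's formula and polar coordinates give
\[
 |g(k)|\asymp\bigl|b^k(k/e)^{Nk}\bigr|,\qquad
 |M(k)|\ll\bigl|L^{2k}2^{Nk}\Gamma(Nk+r/2)\bigr|
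       \ll|k|^r\bigl|(ab)^k(k/e)^{Nk}\bigr|.
\]
Therefore
\begin{equation}\label{eq:right}
 |H(k)|\ll|k|^r.
\end{equation}

To bound \(Z(-k)\), choose \(y=\sqrt{2N|k|}\,\theta_0\), so that
\(\|y\|^2/2=N|k|\) and \(\Delta(y)^2=ab|k|^N\).  Since
\(|(z,\widehat\beta)|\geq(y,\widehat\beta)\) and
\(|\arg(z,\widehat\beta)|<\pi/2\),
\[
 |Z(-k)|\leq e^{N|k|+\pi N|\Im k|}\bigl(ab|k|^N\bigr)^{-\Re k}.
\]
Also \(|k^{Nk}|\leq|k|^{N\Re k}\), because \(\Im k\) and \(\arg k\) have the
same sign.  Using the estimate for \(g\) again, we get
\begin{equation}\label{eq:left}
 |H(-k)|=\bigl|a^kZ(-k)g(k)\bigr|
 \ll e^{N(|k|-\Re k)+\pi N|\Im k|}\leq e^{5N|\Im k|}.
\end{equation}

\paragraph{Step 3: \(H\) is constant.}
By the Phragm\'en--Lindel\"of theorem, a holomorphic function of exponential
type on a closed quadrant is bounded if it is bounded on the two edges.  By
\eqref{eq:right} and \eqref{eq:left}, this applies to \(H(k)/(k-1)^r\) on each
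of the two left quadrants.  Thus \eqref{eq:right} holds for all \(|k|\geq1\),
and \(H\) is a polynomial.  By \eqref{eq:left} it is bounded on the negative
real axis, so \(H=H(0)=1\).  That is, \(M(k)=a^kg(k)\).

\paragraph{Step 4: \(a=1\).}
We compare right derivatives at \(k=0\).  For a single coroot, the duplication
formula gives
\[
 (2\pi)^{-r/2}\int_{\R^r}e^{-\|v\|^2/2}|(v,\widehat\beta)|^{2k}\dd v
 =\frac{4^k\,\Gamma(k+1/2)}{\sqrt\pi}=\frac{\Gamma(1+2k)}{\Gamma(1+k)}.
\]
So the Gaussian mean of \(\log|(v,\widehat\beta)|^2\) is \(\Gamma'(1)\).
Summing over \(\Psi^+\) gives \(M'(0)=N\Gamma'(1)\).  By (R1),
\(g'(0)=\sum_j(d_j-1)\Gamma'(1)=N\Gamma'(1)\) as well.  Hence \(\log a=0\),
which proves \eqref{eq:MM}.\qed

\end{document}
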